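\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Sig}{\Sigma}
\newcommand{\dA}{\,dA}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}

\title[Conformal images of free boundary minimal surfaces]{The area of conformal images of free boundary\\ minimal surfaces in the unit ball}
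\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fraser and Schoen asked whether a free boundary minimal surface (FBMS) in the unit ball has the largest area among its images under the conformal transformations of the ball. We show that the answer is negative, already for embedded surfaces of genus zero in $\B^3$ and already at second order. We also find the inequality which holds instead: a conformal transformation multiplies the area of an immersed FBMS by less than two, and two is the best constant. The failure cannot be repaired by extending the M\"obius flow of the boundary sphere to the ball in any other smooth way. Moreover, the relative conformal volume of an FBMS embedded by first Steklov eigenfunctions can exceed its area. The examples come from a max--min problem for harmonic maps which is convex in the squares of the coordinates. They converge to unions of minimal discs spanned by pairs of meridians.
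\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\B^n\subset\R^n$ be the closed unit ball. By a \emph{free boundary minimal surface} (FBMS) we mean a minimal immersion $X:\Sig\to\B^n$ of a compact connected surface whose outward unit conormal along $\partial\Sig$ is $X$. Through the work of A.~Fraser and R.~Schoen \cite{FS11,FS16}, these surfaces play for the Steklov problem the role which closed minimal surfaces in spheres play for the Laplacian. Much of their theory has been guided by this analogy; see \cite{Li20}.

A basic fact on the spherical side, due to P.~Li and S.-T.~Yau \cite{LY82}, is that a closed minimal surface in $\mathbb S^n$ maximizes area in its conformal orbit. It enters the rigidity of immersions by first eigenfunctions \cite{MR86}, Urbano's index characterization of the Clifford torus \cite{Urb90}, and the canonical family in the proof of the Willmore conjecture \cite{MN14}. In the ball, Fraser and Schoen proved that an FBMS maximizes \emph{boundary length} in its conformal orbit \cite[Thm.~5.3]{FS11}. They then asked \cite[Question~3.2]{FS13} whether
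\begin{equation}\label{eq:question}
 |\varphi(\Sig)|\le|\Sig|\qquad\text{for every conformal transformation $\varphi$ of $\B^n$},
\end{equation}
where $|\cdot|$ is the area counted with multiplicity. The question is discussed in \cite[\S7]{Li20} and, more recently, by J.~Zhu \cite[\S1.1]{Zhu25}. Zhu extended the length inequality to spherical caps and suggested that length is better adapted than area to the conformal group.

The infinitesimal form of \eqref{eq:question} concerns the Morse index. For a smooth vector field $W$ on $\B^3$ which is tangent to $\Sph=\partial\B^3$, let $Q_\Sig(W)$ be the second derivative of the area of $\Sig$ along the flow of $W$. For the generators
\[
 W_a(x)=\tfrac12(1+|x|^2)a-\langle a,x\rangle x
\]
of the M\"obius boosts, \eqref{eq:question} would give $Q_\Sig(W_a)\le0$. H.~Tran \cite[\S4]{Tra26} computed this quadratic form in $a$. He showed that it is negative definite under polyhedral symmetry, and used it to prove that such surfaces have index at least seven.

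In this paper, we show that \eqref{eq:question} fails, both infinitesimally and in the large. Let $\varphi_t$ be the flow of $W_{e_3}$, and let $D_{m\mathrm h}$ be the prismatic group of order $4m$ with axis $\R e_3$.

\begin{theorem}\label{thm:main}
For each integer $m\ge3$ there is a number $a_m<4\pi$, with $a_3\le3\pi$, having the following property. For every $\eps>0$, there is an embedded $D_{m\mathrm h}$-invariant FBMS $\Sig\subset\B^3$ of genus zero, with first Steklov eigenvalue $\sigma_1=1$, such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $Q_\Sig(W_{e_3})>0$, so that $|\varphi_t(\Sig)|>|\Sig|$ for all small $t\ne0$;
\item $|\Sig|\le a_m$, whereas $|\varphi_t(\Sig)|>4\pi-\eps$ for some $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:Qboost} below, the form $a\mapsto Q_\Sig(W_a)$ has trace $3\int_\Sig(|X|^2-1)<0$. By symmetry, it therefore has one positive and two negative eigenvalues on the surfaces of Theorem~\ref{thm:main}. In particular, the negativity found in \cite{Tra26} does not extend from the polyhedral groups to any of the groups $D_{m\mathrm h}$.
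\end{remark}

The same construction determines exactly by how much \eqref{eq:question} can fail.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$. Every immersed FBMS $\Sig$ in $\B^n$ and every conformal transformation $\varphi$ of $\B^n$ satisfy
\[
 |\varphi(\Sig)|<2\,|\Sig| .
\]
The constant $2$ cannot be replaced by a smaller one.
\end{theorem}

The inequality follows quickly from the conformal invariance of the Willmore energy, used as in \cite{FS11,Vol16}. The substance of Theorem~\ref{thm:sharp} is its sharpness.

Since the M\"obius transformations of $\Sph$ do not increase the length of $\partial\Sig$, one might try to save \eqref{eq:question} by extending them to the ball differently, for instance projectively. No smooth extension works.

\begin{theorem}\label{thm:any}
Let $W$ be a smooth vector field on $\B^3$ which agrees with $W_{e_3}$ on $\Sph$. Then there is an embedded FBMS $\Sig\subset\B^3$ of genus zero with $Q_\Sig(W)>0$.
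\end{theorem}

Next, we turn to the \emph{relative conformal volume} $V_{rc}(\Sig)$ of \cite[\S5]{FS11}. It is the infimum of $\sup_\varphi|\varphi\circ f(\Sig)|$ over all $n$ and all non-degenerate conformal maps $f:(\Sig,\partial\Sig)\to(\B^n,\partial\B^n)$, and it satisfies $\sigma_1|\partial\Sig|\le2V_{rc}(\Sig)$ \cite[\S6]{FS11}. For closed surfaces, the corresponding inequality of Li and Yau is an equality for every minimal immersion by first eigenfunctions. This too fails in the ball.

\begin{corollary}\label{cor:vrc}
The surfaces of Theorem~\ref{thm:main} are embedded by first Steklov eigenfunctions, and yet $\sigma_1|\partial\Sig|=2|\Sig|<2V_{rc}(\Sig)$.
\end{corollary}

The mechanism is as follows. Two meridians of $\Sph$ at an angle $2\alpha<\pi$ span a stable minimal disc, which we call a \emph{minimal lune}. The boosts $\varphi_t$ preserve its boundary, so they increase its area. A cyclic chain of lunes is not an FBMS, but it is a limit of FBMS with a row of small boundary components along each meridian. The proof has four steps.
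\begin{itemize}[leftmargin=*,itemsep=2pt]
\item \emph{Step 1: a max--min problem} (Propositions~\ref{prop:max} and~\ref{prop:conf}). We minimize the energy of maps of a disc which send a given system of boundary arcs to $\Sph$ and the rest of the boundary to three mirror planes. Then we maximize over the arcs. The constraints are linear, and the energy is convex, in the squares of the coordinates. This yields a maximizing system and a conformal minimizer for it.
\item \emph{Step 2: the limit} (Proposition~\ref{prop:limit}). As more arcs are allowed, these maps converge strongly to a quarter of a minimal lune.
\item \emph{Step 3: reflection} (Propositions~\ref{prop:imm} and~\ref{prop:emb}). The reflected maps are immersed FBMS if $\alpha/\pi$ is rational. They are embedded if $\alpha=\pi/m$.
\item \emph{Step 4: deforming the lune} (Propositions~\ref{prop:large} and~\ref{prop:second}). The lune has area at most $\pi$ and is tangent to $\Sph$ at the poles. Large boosts therefore spread it over a spherical lune of area $4\alpha$. The factor two appears as $\alpha\to\pi/2$.
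\end{itemize}

\begin{remark}\label{rem:credit}
Several ingredients have precedents.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item Maximizing the least energy of equivariant maps over a moduli space is the method used by Choe, Fraser, and Schoen for products of balls \cite{ChFS25}. It is related to the equivariant eigenvalue optimization of \cite{KKMS24}, and our embedded surfaces may well occur among the maximizers found there. The convexity of $f\mapsto\int|\nabla\sqrt f|^2$ is classical; see \cite{BBL81}.
\item Homogenization by many small boundary components was used in \cite{GL21}. Unions of minimal surfaces balanced along disjoint closed curves of $\Sph$ are the free curve minimal surfaces of \cite{KN25}. Rotationally symmetric ones are desingularized in \cite{KZ21,CSW25} and appear numerically as limits in \cite{CO26}. Our limits differ in that the curves meet at the poles and are invariant under a boost.
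\end{itemize}
\end{remark}

\begin{remark}
We do not determine the best constant in Theorem~\ref{thm:sharp} for embedded surfaces. Nor do we treat submanifolds of dimension at least three, for which \cite{FS13} also poses \eqref{eq:question} and its analogue for the boundary volume.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the results quoted from the literature. Section~\ref{sec:maxmin} solves the max--min problem, and Section~\ref{sec:surfaces} constructs the surfaces and identifies their limit. Section~\ref{sec:lune} studies deformations of the minimal lune. The results stated above are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $E(u)=\int|\nabla u|^2$ for the energy of a map on a Riemann surface. For a conformal map, it is twice the area. Boundary conditions for $H^1$ maps refer to traces and hold almost everywhere, and $\partial_n$ is the outward normal derivative. On $\R^3$, we use the cylindrical coordinates $x_1+\mathrm ix_2=\rho e^{\mathrm i\theta}$.

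For a minimal immersion $X$ into $\R^3$, let $\nu$ be a unit normal, $J=\Delta+|A|^2$ the Jacobi operator, and $\zeta=\langle X,\nu\rangle$. Then $J\zeta=0$ and $\Delta|X|^2=4$. The coordinates of an FBMS are Steklov eigenfunctions with eigenvalue one, and $|\partial\Sig|=2|\Sig|$.

Let $F$ be a finite subset of a compact Riemann surface with boundary. \emph{Logarithmic cutoffs at $F$} are smooth functions $0\le\chi_j\le1$ which vanish near $F$, equal one outside neighborhoods shrinking to $F$, and satisfy $E(\chi_j)\to0$. They exist because points have zero capacity.

\subsection{Boosts and second variation}
Let $W$ be a smooth vector field on $\B^3$ tangent to $\Sph$. For every immersion $X$ of finite area, differentiating the area element twice along the flow of $W$ gives
\begin{equation}\label{eq:Q}
 Q_X(W)=\int F_W(X,\operatorname{im}dX)\dA ,
\end{equation}
where $F_W$ is a continuous function of a point of $\B^3$ and a two-plane. We write $Q_\Sig$ for $Q_X$ when the immersion is understood.

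The boost $\varphi_t$ preserves $\Sph$ and the coordinate $\theta$. Its conformal factor is
\begin{equation}\label{eq:factor}
 \lambda_t(x)=\bigl(\cosh^2\tfrac t2+x_3\sinh t+|x|^2\sinh^2\tfrac t2\bigr)^{-1},
\end{equation}
and the same formula holds in $\B^n$. Expanding $\lambda_t^2$, we find
\begin{equation}\label{eq:Qboost}
 Q_X(W_a)=\int\bigl(6\langle a,X\rangle^2-|a|^2(1+|X|^2)\bigr)\dA .
\end{equation}
This formula appears in \cite[Prop.~4.2]{Tra26}, together with the local identity
\begin{equation}\label{eq:Ju}
 J\langle W_a,\nu\rangle=2\langle a,\nu\rangle ,
\end{equation}
which holds on every minimal surface.

\subsection{Quoted results}
The first result is the regularity of weakly harmonic maps at a free boundary in dimension two \cite{Sch06}; see also \cite{DR11}.

\begin{theorem}\label{thm:reg}
Let $\mathcal S\subset\R^3$ be a round sphere or circle, and let $u$ be an $H^1$ map of a half-disc into $\R^3$ which sends the diameter into $\mathcal S$. Suppose that $\int\langle\nabla u,\nabla V\rangle=0$ for all $V\in H^1\cap L^\infty$ which vanish near the semicircle and satisfy $V\in T_u\mathcal S$ on the diameter. Then $u$ is smooth up to the open diameter, and $\partial_nu\perp T_u\mathcal S$ there.
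\end{theorem}

The second is a standard step in the solution of Plateau's problem \cite[\S4.5]{DHS10}. Let $\D$ be the open unit disc, and let $\xi$ be a smooth vector field on $\overline\D$ tangent to $\partial\D$, with flow $\beta_t$. Uniformly for $u$ in bounded subsets of $H^1(\D;\R^3)$,
\begin{equation}\label{eq:inner}
\begin{gathered}
 E(u\circ\beta_t^{-1})=E(u)+t\,L_\xi(u)+O(t^2),\\
 L_\xi(u)=\int_\D\Bigl(|\nabla u|^2\operatorname{div}\xi-2\sum_{i,j}\langle\partial_iu,\partial_ju\rangle\,\partial_i\xi^j\Bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:plateau}
If $L_\xi(u)=0$ for all such $\xi$, then $u$ is weakly conformal.
\end{lemma}

The third is \cite[Thm.~2.3 and Prop.~8.1]{FS16}.

\begin{theorem}[Fraser--Schoen]\label{thm:FS}
Let $X:\Sig\to\B^3$ be an FBMS of genus zero with at least two boundary components and $\sigma_1=1$. Then $\sigma_1$ has multiplicity three, and $X$ is an embedding whose image is star-shaped with respect to the origin. In particular, $\zeta$ does not change sign.
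\end{theorem}

\section{A max--min problem}\label{sec:maxmin}

From now on, $\alpha=p\pi/q\in(0,\pi/2)$, where $p$ and $q$ are coprime positive integers. We put $\be=(\cos\alpha,\sin\alpha,0)$ and
\[
 l_1(x)=x_1\sin\alpha-x_2\cos\alpha,\qquad l_2(x)=x_2,\qquad l_3(x)=x_3 .
\]
Let $P_i=\ker l_i$, let $s_i$ be the reflection in $P_i$, and let
\[
 \cC=\{x\in\B^3:l_1(x),\,l_2(x),\,l_3(x)\ge0\}.
\]
Thus, $\cC$ is the part of the upper half-ball where $0\le\theta\le\alpha$.

\subsection{The minimization}
Divide $\partial\D$ by three points into open arcs $I_1,I_2,I_3$. We identify $\overline{I_1}$ with $[0,1]$ so that $0$ is the common endpoint $N$ of $I_1$ and $I_2$. For a finite union $K\subset[0,1]$ of closed intervals, put
\[
 J_1=I_1\setminus K,\qquad J_2=I_2,\qquad J_3=I_3 ,
\]
and define
\begin{align*}
 \cA(K)&=\{u\in H^1(\D;\R^3):u\in P_i\text{ on }J_i\text{ for }i=1,2,3,\ \ |u|=1\text{ on }K\},\\
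 \cA_\infty&=\{u\in H^1(\D;\R^3):u\in P_i\text{ on }I_i\text{ for }i=1,2,3,\ \ |u|=1\text{ on }I_1\}.
\end{align*}
Let $\cE(K)$ and $\cE_\infty$ be the infima of $E$ on these classes. Since $\cA_\infty\subset\cA(K)$, we have $\cE(K)\le\cE_\infty$.

\begin{lemma}\label{lem:min}
Both infima are attained by maps with values in $\cC$. Moreover, $0<\cE_\infty\le\pi/2$ and $\cE_\infty<2\alpha$.
\end{lemma}

\begin{proof}
The Riemann maps of $\D$ onto the quarter disc $\cC\cap P_1$ and onto the spherical triangle $\cC\cap\Sph$, normalized at three boundary points, belong to $\cA_\infty$. Their energies are $\pi/2$ and $2\alpha$.

Given $x\in\R^3$, replace each coordinate by its absolute value, then replace $\theta$ by $\min\{\theta,\alpha\}$, and finally project to $\B^3$. This defines a $1$-Lipschitz map $\R^3\to\cC$ which sends each of $P_1,P_2,P_3,\Sph$ into itself. Hence, there are minimizing sequences with values in $\cC$. The constraints pass to weak limits because the trace operator is compact, so the infima are attained.

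Minimizers are harmonic, and the second Riemann map is not; thus, $\cE_\infty<2\alpha$. Finally, $\cA_\infty$ contains no constant map, so $\cE_\infty>0$.
\end{proof}

In the sequel, a \emph{minimizer} always has values in $\cC$. It still minimizes in the whole class. Thus, a minimizer in $\cA(K)$ is harmonic and extends harmonically across $J_i$ by the reflection $s_i$. By Theorem~\ref{thm:reg}, it is smooth up to the interior of $K$, where $\partial_nu$ is parallel to $u$. Similarly, a minimizer in $\cA_\infty$ extends across $I_2$ and $I_3$ and is smooth up to $I_1$, where $\partial_nu$ is normal to the circle $P_1\cap\Sph$.

For $u,v\in H^1(\D;\cC)$ and a smooth function $\tau:\overline\D\to[0,\pi/2]$, we define the \emph{mixture} $w=[u,v]_\tau$ componentwise by
\[
 w_j=\bigl(u_j^2\cos^2\tau+v_j^2\sin^2\tau\bigr)^{1/2}.
\]
We also write $g_u=\sum_jdu_j\otimes du_j$.

\begin{lemma}\label{lem:mix}
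The mixture lies in $H^1(\D;\cC)$ and has the following properties:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item wherever $u$ and $v$ both lie in one of the sets $P_1,P_2,P_3,\Sph$, so does $w$;
\item if $\tau$ is constant, then $g_w\le\cos^2\tau\,g_u+\sin^2\tau\,g_v$;
\item if $v$ is constant, then $E(w)^{1/2}\le E(u)^{1/2}+E(\tau)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within the closed first octant, the set $\cC$ is given by affine inequalities in $(x_1^2,x_2^2,x_3^2)$, and the four sets in (i) are given by affine equations. This shows that $w\in\cC$ and proves (i). Next, $w$ is the composition of $(u\cos\tau,v\sin\tau):\D\to\R^6$ with a $1$-Lipschitz map $\R^6\to\R^3$. This gives $w\in H^1$, (ii), and, as $|u|,|v|\le1$, also (iii).
\end{proof}

\subsection{The maximization}
For $k\ge1$, let $\cK_k$ be the family of sets
\[
 K=[0,t_0]\cup[t_1,t_2]\cup\dots\cup[t_{2k-1},t_{2k}],\qquad 0\le t_0\le t_1\le\dots\le t_{2k}\le1 .
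\]
Intervals and gaps are allowed to degenerate.

\begin{proposition}\label{prop:max}
The function $\cE$ attains its supremum $\cE_k$ on $\cK_k$, and $\cE_k\to\cE_\infty$ as $k\to\infty$.
\end{proposition}

\begin{proof}
For the first claim, it suffices to show that $\cE$ is upper semicontinuous in $(t_0,\dots,t_{2k})$. Let $u$ be a minimizer for $K$. Near each of the points $t_j$, we mix $u$ with a constant, using $\tau=\frac\pi2(1-\chi)$ for a logarithmic cutoff $\chi$ at that point. The constant is $e_3\in P_1\cap P_2\cap\Sph$ if $t_j<1$, and it is $\be\in P_1\cap P_3\cap\Sph$ if $t_j=1$.

By Lemma~\ref{lem:mix}, the resulting map lies in $\cA(K)$, and its energy exceeds $\cE(K)$ by as little as we wish. Near each $t_j$, it takes values in $P_1\cap\Sph$. Hence, it lies in $\cA(K')$ whenever the parameters of $K'$ are close enough to those of $K$. This proves the semicontinuity.

For the second claim, let $K^k\in\cK_k$ be given by $t_j=(j+1)/(2k+2)$, and let $v^k$ be a minimizer for $K^k$. The indicator functions of $K^k$ converge weakly to $\frac12$, and
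\[
 \int_{K^k}\bigl(1-|v^k|^2\bigr)=0=\int_{I_1\setminus K^k}l_1(v^k).
\]
Let $v$ be any subsequential weak limit in $H^1$. The traces converge strongly in $L^2$. So the non-negative functions $1-|v|^2$ and $l_1(v)$ have integral zero on $I_1$, and $v\in\cA_\infty$. Therefore, $\liminf\cE_k\ge\liminf E(v^k)\ge\cE_\infty$, while $\cE_k\le\cE_\infty$.
\end{proof}

We fix a maximizing set $K_k\in\cK_k$.

\begin{proposition}\label{prop:conf}
There is a weakly conformal minimizer $u^k$ in $\cA(K_k)$.
\end{proposition}

\begin{proof}
Let $\cM$ be the set of minimizers. Every $\cC$-valued minimizing sequence subconverges strongly in $H^1$ to an element of $\cM$, since no energy can be lost in the weak limit. In particular, $\cM$ is compact.

If $u,v\in\cM$ and $\tau$ is constant, then $[u,v]_\tau\in\cA(K_k)$ has energy at least $\cE_k$. So it belongs to $\cM$, and equality holds almost everywhere in Lemma~\ref{lem:mix}(ii). Thus, $\{g_u:u\in\cM\}$ is convex.

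Let $\mathcal V$ be the space of smooth vector fields on $\overline\D$ which are tangent to $\partial\D$ and vanish at the three division points. We claim that, for each $\xi\in\mathcal V$, some $u\in\cM$ satisfies $L_\xi(u)\le0$.

Indeed, $\beta_t(K_k)\in\cK_k$. Let $v_t$ be a minimizer for this set, and let $u_t=v_t\circ\beta_t\in\cA(K_k)$. By \eqref{eq:inner} and maximality,
\[
 E(u_t)+tL_\xi(u_t)+O(t^2)=E(v_t)\le\cE_k\le E(u_t).
\]
As $t\downarrow0$, it follows that $E(u_t)\to\cE_k$ and $\limsup L_\xi(u_t)\le0$. A subsequential limit of $u_t$ proves the claim.

Let $\xi_1,\dots,\xi_r\in\mathcal V$. As $L_\xi(u)$ is linear in $g_u$, the image of $\cM$ under $(L_{\xi_1},\dots,L_{\xi_r})$ is a compact convex subset of $\R^r$. It contains the origin; otherwise, a separating hyperplane would contradict the claim. By compactness of $\cM$, a single $u^k\in\cM$ satisfies $L_\xi(u^k)=0$ for all $\xi\in\mathcal V$.

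Finally, every field tangent to $\partial\D$ is the sum of an element of $\mathcal V$ and an infinitesimal automorphism of $\D$. For the latter, $L_\xi$ vanishes identically. So Lemma~\ref{lem:plateau} applies.
\end{proof}

The next lemma will prevent a branch point on the $x_3$-axis.

\begin{lemma}\label{lem:pole}
The set $K_k$ contains $[0,\delta]$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Suppose not. Then $K_k$ misses an interval $(0,\delta)$. Identify $\D$, conformally or anticonformally, with the half-plane $\{re^{\mathrm i\vartheta}:0<\vartheta<\pi\}$ in such a way that $N=0$ and, for $0<r\le2$, the ray $\vartheta=0$ lies in $I_2$ and the ray $\vartheta=\pi$ lies in $J_1$. Adding the interval $\{r\le\eps,\ \vartheta=\pi\}$ to $K_k$ gives another member of $\cK_k$. Let $v=v_\eps$ be a minimizer for it, so that $E(v)\le\cE_k$.

\emph{Step 1: the energy near $N$.} On $\eps<r<2$, reflection extends $v$ to all $\vartheta\in\R$. Under $\vartheta\mapsto\vartheta+2\pi$, the function $v_3$ is invariant, and $v_1+\mathrm iv_2$ is multiplied by $e^{2\mathrm i\alpha}$. So their frequencies in $\vartheta$ lie in $\mathbb Z$ and $\gamma+\mathbb Z$, respectively, where $\gamma=\alpha/\pi\in(0,\frac12)$. The mean of $v_3$ in $\vartheta$ has the form $\mu(r)=a+b\log r$.

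A Fourier coefficient $f$ of frequency $\omega\ne0$ satisfies $(r\partial_r)^2f=\omega^2f$ and $|f|\le1$ on $(\eps,1]$. Hence, $|f(\sqrt\eps)|\le2\eps^{|\omega|/2}$. With $c=\mu(\sqrt\eps)e_3\in P_1\cap P_2$, we obtain
\[
 \|v(\sqrt\eps,\cdot)-c\|_{C^1[0,\pi]}\le C\eps^{\gamma/2}.
\]
On $\{r<\sqrt\eps\}$, replace $v$ by $c+r\eps^{-1/2}\bigl(v(\sqrt\eps,\vartheta)-c\bigr)$. The new map belongs to $\cA(K_k)$, so its energy is at least $\cE_k\ge E(v)$. Consequently,
\begin{equation}\label{eq:small}
 \int_{\{r<\sqrt\eps\}}|\nabla v|^2\le C\eps^\gamma .
\end{equation}

\emph{Step 2: the mean of $v_3$.} By \eqref{eq:small}, the maps $v(\eps\,\cdot)$ subconverge in $H^1(\{r<2\})$ to a constant as $\eps\to0$. The boundary conditions place this constant in $\cC\cap P_1\cap P_2\cap\Sph=\{e_3\}$. Thus, $\mu(\eps)\to1$. Moreover, \eqref{eq:small} gives $b^2\log(1/\eps)\le C\eps^\gamma$. Hence, $b\log\eps\to0$ and $\mu(1)\to1$.

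On the other hand, $v_3\le1$ is harmonic and vanishes on $I_3$. So $1-v_3$ is at least the harmonic measure of $I_3$, which is positive and independent of $\eps$. This contradicts $\mu(1)\to1$.
\end{proof}

\section{The surfaces and their limit}\label{sec:surfaces}

\subsection{The limit}
We begin with the minimizers of the limiting problem.

\begin{lemma}\label{lem:positive}
Let $u$ be a minimizer in $\cA_\infty$. Then $u_1$ and $l_i(u)$, $i=1,2,3$, are positive in $\D$. Along $I_1$,
\[
 \partial_nl_1(u)<0,\qquad\langle u,\be\rangle>0,\qquad\langle\partial_nu,u\rangle>0,\qquad\langle\partial_nu,e_3\times u\rangle>0 .
\]
\end{lemma}

\begin{proof}
An $H^1$ function cannot take different constant values on two adjacent boundary arcs. If $u_1\equiv0$, then $u=e_3$ on $I_1$, although $u_3=0$ on $I_3$. If $u_3\equiv0$, then $u=\be$ on $I_1$, although $u_2=0$ on $I_2$. So neither case occurs, and $u_1,u_3>0$ in $\D$ by the maximum principle.

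Even reflection shows that $u_1>0$ on $I_2$. Then $l_1(u)>0$ on $I_2$, and therefore in $\D$. Hopf's lemma, applied to $l_1(u)$ and to the non-constant subharmonic function $|u|^2$, gives the first and third inequalities.

The harmonic function $\langle u,\be\rangle$ is positive in $\D$. If it vanished at a point of $I_1$, then $u=e_3$ there. The tangent of $P_1\cap\Sph$ at $e_3$ is $\be$, so we would have $\partial_n\langle u,\be\rangle=0$, contrary to Hopf's lemma. Thus, $\langle u,\be\rangle>0$ on $I_1$. In particular, $u_2>0$ on $I_1$ and hence in $\D$. Finally, along $I_1$,
\[
 \langle\partial_nu,e_3\times u\rangle=-\langle u,\be\rangle\,\partial_nl_1(u)>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:limit}
A subsequence of $(u^k)$ converges strongly in $H^1$ to a weakly conformal minimizer $u^\infty$ in $\cA_\infty$.
\end{proposition}

\begin{proof}
Pass to a weakly convergent subsequence, with limit $u^\infty$. We must check the constraints on $I_1$. Fix a minimizer $u$ in $\cA_\infty$ and a smooth function $\chi\ge0$ on $\overline\D$ which vanishes near $\overline{I_2}\cup\overline{I_3}$. The functions
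\[
 f_k=\chi\,(1-|u^k|^2),\qquad h_k=\chi\,l_1(u^k)
\]
are bounded in $H^1\cap L^\infty$. The first vanishes on $K_k$, and the second vanishes on $I_1\setminus K_k$. Let $R(\beta)$ be the rotation by the angle $\beta$ about the $x_3$-axis. Then, for $s>0$,
\[
 e^{-sf_k}R(-sh_k)\,u\in\cA(K_k).
\]
In $H^1$, this map equals $u-s(f_ku+h_k\,e_3\times u)+O(s^2)$, uniformly in $k$. Integrating by parts, we obtain
\[
 \cE_k\le\cE_\infty-2s\int_{I_1}\bigl(f_k\langle\partial_nu,u\rangle+h_k\langle\partial_nu,e_3\times u\rangle\bigr)+Cs^2 .
\]
Let $k\to\infty$, using Proposition~\ref{prop:max}. Then divide by $s$ and let $s\to0$. The result is
\[
 \int_{I_1}\chi\,\Bigl((1-|u^\infty|^2)\langle\partial_nu,u\rangle+l_1(u^\infty)\langle\partial_nu,e_3\times u\rangle\Bigr)\le0 .
\]
Since $u^\infty$ has values in $\cC$ and $\chi$ is arbitrary, Lemma~\ref{lem:positive} gives $|u^\infty|=1$ and $l_1(u^\infty)=0$ on $I_1$. Hence, $u^\infty\in\cA_\infty$ and $E(u^\infty)\ge\cE_\infty=\lim E(u^k)$. So the convergence is strong, and $u^\infty$ is a weakly conformal minimizer.
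\end{proof}

We keep this subsequence and discard finitely many terms. Then $u^k_1$ and $l_i(u^k)$ are not identically zero, so they are positive in $\D$. Also, $\cE_k>0$. This forces $J_1\ne\emptyset$, since otherwise the constant map $e_1$ would be admissible.

The following is a variant of Rad\'o's argument.

\begin{lemma}\label{lem:rado}
Let $u=u^k$ or $u=u^\infty$. Then $\theta\circ u$ has no critical point in $\D$.
\end{lemma}

\begin{proof}
For $u=u^\infty$, we read $J_1$ as $I_1$. Suppose that $z_0$ is a critical point, with value $\theta_0\in(0,\alpha)$. Let $a=(-\sin\theta_0,\cos\theta_0,0)$. The harmonic function $f=\langle u,a\rangle$ vanishes at $z_0$ to order at least two. It is non-negative on $J_1$. It is negative on $I_2$, because $u_1>0$ there by even reflection.

We claim that $\{f<0\}\subset\D$ is connected. One of its components contains a one-sided neighborhood of $I_2$. If $\Omega$ is another, then $f\mathbf 1_\Omega\in H^1(\D)$ has trace zero on $I_2$ and on $J_1$. The map $v=u-2f\mathbf 1_\Omega\,a$ satisfies $|v|=|u|$, $v_3=u_3$, and $|\nabla v|=|\nabla u|$. So it is admissible and has least energy, and it is therefore harmonic. But it agrees with $u$ on an open set and differs from $u$ on $\Omega$, which is impossible.

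Consequently, two different negative sectors of $f$ at $z_0$ can be joined in $\{f<0\}$. We obtain a Jordan curve in $\D$ through $z_0$ on which $f\le0$ and which encloses points of a positive sector. This contradicts the maximum principle.
\end{proof}

\subsection{Reflection}
The group $G=\langle s_1,s_2,s_3\rangle$ has order $4q$. Delete the isolated points of $K_k$, which does not change $\cA(K_k)$. Let $\Sig_k$ be the quotient of $G\times\overline\D$ by the identifications
\[
 (g,z)\sim(gs_i,z)\qquad\text{for }z\in\overline{J_i},\ i=1,2,3,
\]
and let $X_k(g,z)=g\,u^k(z)$.

\begin{proposition}\label{prop:imm}
The map $X_k:\Sig_k\to\B^3$ is a $G$-equivariant immersed FBMS, and $|\Sig_k|=2q\,\cE_k\le2q\,\cE_\infty$.
\end{proposition}

\begin{proof}
Two copies of $\overline\D$ meet along each arc of $J_i$, and the copies of $K_k$ form the boundary. There are two kinds of vertices.
\begin{itemize}[leftmargin=*,itemsep=2pt]
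\item An endpoint of a component of $K_k$ lies in exactly one $\overline{J_i}$, so two copies meet there. By Lemma~\ref{lem:pole}, the point $N$ is of this kind.
\item At a common point of $\overline{J_3}$ and $\overline{J_i}$, $i=1,2$, four copies meet, because $P_3\perp P_i$.
\end{itemize}
In both cases, the square root of a half-plane coordinate extends by reflection to a chart. Thus, orienting the copies by $\det g$, we see that $\Sig_k$ is a compact Riemann surface with boundary. It is connected, since all $J_i$ are non-empty.

The map $X_k$ is bounded, weakly conformal, and of finite energy. It is harmonic in the interior, as isolated singularities are removable. Away from the vertices, it is smooth up to the boundary and $\partial_nX_k$ is parallel to $X_k$. Logarithmic cutoffs show that the hypothesis of Theorem~\ref{thm:reg} also holds at the boundary vertices. So $X_k$ is smooth on $\Sig_k$.

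It remains to show that $dX_k$ never vanishes. In the open copies of $\D$, this follows from Lemma~\ref{lem:rado}. Elsewhere, it follows from Hopf's lemma. We apply it to $l_i(u^k)$ along $J_i$, and to $|X_k|^2$ along $\partial\Sig_k$. At an interior vertex, we apply it to the third coordinate, which vanishes at the vertex and is positive on an open half-neighborhood.

Thus, $X_k$ is a conformal minimal immersion with outward conormal $X_k$. Its area is $\frac12|G|\,\cE_k$.
\end{proof}

The next proof follows the nodal argument of Choe and Soret \cite{CS09}; see \cite{KM24} for the Steklov setting.

\begin{proposition}\label{prop:emb}
If $\alpha=\pi/m$ with $m\ge3$, then $\Sig_k$ has genus zero and $\sigma_1=1$. Moreover, $X_k$ is an embedding, and $\zeta$ does not change sign on $\Sig_k$.
\end{proposition}

\begin{proof}
Here $G=D_{m\mathrm h}$, and the triangles $g(\cC\cap\Sph)$ tile $\Sph$. Identifying $\overline\D$ with $\cC\cap\Sph$, we identify the interior of $\Sig_k$ with the complement of $G\cdot K_k$ in $\Sph$. So the genus is zero. Since $J_1\ne\emptyset$, the two poles lie in different components of $G\cdot K_k$, and there are at least two boundary components. By Theorem~\ref{thm:FS}, it suffices to prove $\sigma_1=1$. Suppose that $\sigma_1<1$, and let $f$ be a corresponding eigenfunction.

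\emph{Step 1: $f$ is invariant.} Fix $i$, and let $\Sig^+$ be the union of the copies $\{g\}\times\overline\D$ with $g\cC\subset\{l_i\ge0\}$. The relative boundary of $\Sig^+$ is fixed by $s_i$. The function $y=l_i(X_k)$ is a Steklov eigenfunction with eigenvalue one. It is positive in the open copies belonging to $\Sig^+$. By Hopf's lemma and $\partial_ny=y$, it is also positive almost everywhere on $\Sig^+\cap\partial\Sig_k$.

The function $\phi=(f-f\circ s_i)\mathbf 1_{\Sig^+}$ lies in $H^1\cap L^\infty$ and satisfies $E(\phi)=\sigma_1\int_{\partial\Sig_k}\phi^2$. For $\delta>0$,
\[
 \int_{\Sig^+\cap\partial\Sig_k}\frac{y\,\phi^2}{y+\delta}
 =\int_{\Sig^+}\Bigl\langle\nabla y,\nabla\frac{\phi^2}{y+\delta}\Bigr\rangle
 \le E(\phi)=\sigma_1\int_{\partial\Sig_k}\phi^2 .
\]
Letting $\delta\to0$ gives $\phi\equiv0$. Hence, $f$ is $G$-invariant.

\emph{Step 2: the nodal domains.} By Courant's theorem, $\{f>0\}$ and $\{f<0\}$ are connected. Their images $U_+$ and $U_-$ in $\overline\D=\Sig_k/G$ are disjoint, connected, and relatively open.

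Each $U_\pm$ meets each $J_i$. Indeed, removing all copies of $\overline{J_i}$ separates $\Sig_k$ into pieces indexed by the cosets of the proper subgroup generated by the other two reflections. No such piece contains a non-empty invariant set.

Thus, $f$ takes both signs on each of $I_1,I_2,I_3$. So there are four points on $\partial\D$ which lie alternately in $U_+$ and $U_-$. A path in $U_+$ joining two of them must cross a path in $U_-$ joining the other two. This is a contradiction.
\end{proof}

\section{The minimal lune}\label{sec:lune}

Identify $\D$ with a quadrant of a unit disc $U$ by a Riemann map, so that $I_1$ becomes its circular side. Reflecting by $s_2$ and $s_3$, we extend $u^k$ and $u^\infty$ to conformal harmonic maps $Y_k,Y:U\to\B^3$. We call $Y$ the \emph{minimal lune}. It takes values in the wedge $\{|x_2|\le x_1\tan\alpha\}$ and satisfies $Y(-z)=s_2s_3Y(z)$. Its trace lies in the pair of meridians
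\[
 \Gamma=\{x\in\Sph:|x_2|=x_1\tan\alpha\}.
\]
By Lemmas~\ref{lem:positive} and~\ref{lem:rado} and Hopf's lemma, $Y$ is a smooth immersion on $\overline U\setminus F$, where $F$ consists of the four endpoints of the copies of $I_1$.

The surface $X_k$ is made of the images of $Y_k$ under the $q$ rotations in $G$ about the $x_3$-axis. Moreover, $Y_k\to Y$ strongly in $H^1$, and smoothly on compact subsets of $U$. In view of \eqref{eq:Q} and \eqref{eq:factor}, for fixed $t$ and $W$,
\begin{equation}\label{eq:conv}
 |\varphi_t(\Sig_k)|\to q\,|\varphi_t\circ Y(U)|\qquad\text{and}\qquad Q_{Y_k}(W)\to Q_Y(W).
\end{equation}

\subsection{Large boosts}
We first show that $Y$ is proper and is tangent to $\Sph$ at the north pole.

\begin{lemma}\label{lem:barrier}
We have $\operatorname{dist}(Y(z),\Gamma)\to0$ as $|z|\to1$. Furthermore, there are $C,\delta>0$ such that every $x\in Y(U)$ satisfies
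\begin{equation}\label{eq:barrier}
 1-x_3\le C\,|x-e_3|^{1+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $|z_j|\to1$, and let $\mu_j$ be automorphisms of $U$ with $\mu_j(0)=z_j$. The harmonic maps $Y\circ\mu_j$ are bounded in $H^1$, and their energies on compact sets tend to zero. So a subsequence converges, weakly and locally uniformly, to a constant. The traces converge in $L^2$; hence, this constant lies in $\Gamma$. This proves the first claim.

Let $d(x)=|x-e_3|$ and $l(x)=1-x_3+x_1/\cos\alpha$. On the part of $\B^3$ in the wedge, $d\le l$. So the function $h=2l-d$ satisfies $d\le h\le Cd$ there, and its gradient is bounded by a constant $c\ge1$. On the minimal surface $Y$, we have $\Delta d=(2-|\nabla d|^2)/d\ge1/d$. Hence, $h\,\Delta h\le-1$. For $\delta=c^{-2}$, it follows that
\[
 \Delta h^{1+\delta}=(1+\delta)h^{\delta-1}\bigl(h\,\Delta h+\delta|\nabla h|^2\bigr)\le0 .
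\]
On $\Gamma$, we have $1-x_3=d^2/2\le d^{1+\delta}\le h^{1+\delta}$. Thus, $(1-x_3-h^{1+\delta})\circ Y$ is a subharmonic $H^1$ function with non-positive trace, and \eqref{eq:barrier} follows.
\end{proof}

\begin{proposition}\label{prop:large}
We have $\displaystyle\liminf_{t\to\infty}|\varphi_{-t}\circ Y(U)|\ge4\alpha$.
\end{proposition}

\begin{proof}
Fix $0<r<1$, and let $B_r$ be the closed ball of radius $r$ about the origin. As $t\to\infty$, the balls $\varphi_t(B_r)$ shrink to $e_3$ inside a fixed cone $\{|x-e_3|\le C_r(1-x_3)\}$. By \eqref{eq:barrier}, the image of $\varphi_{-t}\circ Y$ misses $B_r$ for all large $t$.

Let $\mathcal L=\{x\in\Sph:|x_2|<x_1\tan\alpha\}$ be the spherical lune bounded by $\Gamma$. Its area is $4\alpha$. We claim that the image of $\varphi_{-t}\circ Y$ meets the line $\R\omega$ for all $t$ and all $\omega\in\mathcal L$.

Choose a path $(t_s,\omega_s)$ in $\R\times\mathcal L$ from $(0,e_1)$ to $(t,\omega)$. The boosts preserve $\Gamma$, and the lines $\R\omega_s$ miss $\Gamma$. By Lemma~\ref{lem:barrier}, if $r_0<1$ is close to one, then the loop $\varphi_{-t_s}\circ Y|_{\{|z|=r_0\}}$ misses $\R\omega_s$ for every $s$. So its winding number about that line is independent of $s$. At the start of the path, it is the winding number of the second and third coordinates of $Y$. These are odd under $z\mapsto-z$, so the winding number is odd. This proves the claim.

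The image of $\varphi_{-t}\circ Y$ lies in $\{x_1\ge0\}$. Hence, for large $t$, its radial projection covers $\mathcal L$. Outside $B_r$, the radial projection multiplies areas by at most $r^{-2}$. So the area is at least $4\alpha r^2$, and we let $r\to1$.
\end{proof}

\subsection{The second variation}
We call a smooth vector field on $\B^3$ an \emph{extension} if it agrees with $W_{e_3}$ on $\Sph$. Every extension is tangent to $\Gamma$.

\begin{proposition}\label{prop:second}
Let $\alpha=\pi/m$ with $m\ge3$, and let $W$ be an extension. Then $Q_Y(W)\ge0$, with equality only if $W$ is everywhere tangent to $Y$. Moreover, $Q_Y(W_{e_3})>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a positive Jacobi field.} By Proposition~\ref{prop:emb} and the convergence $Y_k\to Y$, we may orient $Y$ so that $\zeta\ge0$. Along $I_1$, the tangent plane of $Y$ contains the tangent of $\Gamma$, and it differs from $P_1$ because $\partial_nl_1(Y)\ne0$. So it does not contain the position vector. Thus, $\zeta>0$ on $\partial U\setminus F$. By the strong maximum principle, $\zeta>0$ on $\overline U\setminus F$.

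\emph{Step 2: cutting off.} Let $\Phi_t$ be the flow of $W$, let $f=\langle W,\nu\rangle$, and let $\chi$ be a logarithmic cutoff at $F$. Note that $f=0$ on $\partial U\setminus F$. Consider the variation
\[
 Y^t(z)=\Phi_{t\chi(z)}(Y(z)).
\]
It is stationary near $F$, and on $\partial U$ it only slides $Y$ along $\Gamma$. After reparametrization, it is therefore a variation with fixed boundary and normal part $\chi f$. Since $J\zeta=0$, the second derivative of its area at $t=0$ is
\[
 \int\bigl(|\nabla(\chi f)|^2-|A|^2\chi^2f^2\bigr)\dA=\int\zeta^2\,|\nabla(\chi f/\zeta)|^2\dA .
\]
On the other hand, $dY^t=d\Phi_{t\chi}\,(dY+tW\,d\chi)$. So the same second derivative equals
\[
 \int\Bigl(\chi^2F_W+O\bigl(|\nabla\chi|+|\nabla\chi|^2\bigr)\Bigr)\dA .
\]
As $Y$ has finite area, the error term tends to zero along a sequence of logarithmic cutoffs. By Fatou's lemma,
\[
 Q_Y(W)\ge\int\zeta^2\,|\nabla(f/\zeta)|^2\dA\ge0 .
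\]
If $Q_Y(W)=0$, then $f/\zeta$ is constant, and the boundary values give $f\equiv0$.

\emph{Step 3: the boost.} If $W_{e_3}$ were tangent to $Y$, then $\langle e_3,\nu\rangle\equiv0$ by \eqref{eq:Ju}. The Gauss map of a minimal surface is open or constant, so $Y$ would be planar. But its boundary contains arcs of both meridians, and these are not coplanar.
\end{proof}

The group $O(2)$ of isometries fixing the $x_3$-axis pointwise acts on the extensions by push-forward. For Theorem~\ref{thm:any}, we exclude the equality case above for every invariant extension.

\begin{lemma}\label{lem:tangent}
Let $\alpha=\pi/3$. Then no $O(2)$-invariant extension is everywhere tangent to $Y$.
\end{lemma}

\begin{proof}
Suppose that $W$ is such a field. Near $e_3$, we use the coordinates $\rho$, $\theta$, and $\psi=1-|x|^2$. Since $W$ is invariant and tangent to $\Sph$, its flow is given by
\[
 \dot\theta=0,\qquad\dot\rho=-a\rho,\qquad\dot\psi=-b\psi ,
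\]
where $a$ and $b$ are smooth invariant functions and $a(e_3)=1$. With $\kappa=b(e_3)$, we have $b/a=\kappa+O(\rho^2+\psi)$.

\emph{Step 1: the lune near the pole.} By Lemma~\ref{lem:barrier}, $Y$ is a proper immersion into the open ball. So $W$ lifts to a complete vector field on $U$. By \eqref{eq:barrier}, we have $\psi\le C\rho^{1+\delta}$ on the part of $Y(U)$ near $e_3$. Hence, the orbits starting there converge to $e_3$, and $\kappa>1$.

By the Courant--Lebesgue lemma, there is a circular crosscut $\gamma$ of $U$ around $N$ whose image is as short as we wish. It joins the two meridians within $\{x_3\ge0\}$, so its image lies near $e_3$. The differential of $\theta\circ Y$ does not vanish on the closed arc $\gamma$. This follows from Lemma~\ref{lem:rado}, together with Hopf's lemma on $I_1$ and $I_2$. As $\dot\theta=0$ and $\dot\rho\ne0$, the pair $(\rho,\theta)$ is a local coordinate system on the lune at each point of $\gamma$.

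Flowing a small neighborhood of such a point, we obtain a piece of the lune which is a graph $\psi(\rho,\theta)$ over a thin sector with vertex $\rho=0$. It solves $\rho\,\partial_\rho\psi=(b/a)\psi$. Integrating this equation and its derivatives in $\theta$ gives
\[
 \psi=\rho^\kappa\bigl(c(\theta)+O(\rho^{\min\{\kappa,2\}})\bigr),
\]
and this expansion may be differentiated by $\rho\,\partial_\rho$ and $\partial_\theta$. Here $c$ is smooth, positive for $|\theta|<\alpha$, and zero for $\theta=\pm\alpha$.

\emph{Step 2: minimality.} As a graph $x_3=(1-\rho^2-\psi)^{1/2}$ over the horizontal plane, this piece has slope $O(\rho^\sigma)$, where $\sigma=\min\{\kappa-1,1\}>0$. On a minimal graph, $\Delta=\sum g^{ij}\partial_i\partial_j$. Since $2\sigma\le\min\{\kappa,2\}$, the identity $\Delta\psi=-4$ becomes
\begin{equation}\label{eq:asym}
 -4=\rho^{\kappa-2}\bigl(c''+\kappa^2c+O(\rho^{2\sigma})\bigr).
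\end{equation}
This excludes $\kappa>2$. For $\kappa\le2$, it gives a linear differential equation for $c$ with constant coefficients. So the local functions $c$ along $\gamma$ are restrictions of one solution, which is positive on $(-\frac\pi3,\frac\pi3)$ and vanishes at both ends.

If $\kappa=2$, then $c''+4c=-4$. Integrating against $\cos\frac{3\theta}2$ over this interval gives
\[
 0<\frac74\int c\,\cos\frac{3\theta}2\,d\theta=-4\int\cos\frac{3\theta}2\,d\theta<0 .
\]
If $\kappa<2$, then $c''+\kappa^2c=0$, which forces $\kappa=\frac32$ and $\sigma=\frac12$. Then \eqref{eq:asym} reads $-4=O(\rho^{1/2})$. Both cases are impossible.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha=\pi/m$, so that $q=m$, and let $a_m=2m\,\cE_\infty$. By Lemma~\ref{lem:min}, $a_m<4\pi$ and $a_3\le3\pi$. By Propositions~\ref{prop:imm} and~\ref{prop:emb}, the surfaces $\Sig_k$ are embedded $D_{m\mathrm h}$-invariant FBMS of genus zero with $\sigma_1=1$ and $|\Sig_k|\le a_m$.

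By \eqref{eq:conv} and Proposition~\ref{prop:second},
\[
 Q_{\Sig_k}(W_{e_3})=m\,Q_{Y_k}(W_{e_3})\to m\,Q_Y(W_{e_3})>0 .
\]
By Proposition~\ref{prop:large}, we can fix $t$ with $m\,|\varphi_t\circ Y(U)|>4\pi-\eps$. Using \eqref{eq:conv} again, we see that $\Sig_k$ satisfies (i) and (ii) for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Sig'=\varphi(\Sig)$, and let $H$ be the trace of its second fundamental form. As $\Sig'$ meets $\partial\B^n$ orthogonally, its boundary has geodesic curvature one. By the Gauss equation and the Gauss--Bonnet theorem,
\[
 \frac12\int_{\Sig'}|A^\circ|^2\dA+2\pi\chi(\Sig)=\frac14\int_{\Sig'}|H|^2\dA+|\partial\Sig'| ,
\]
where $A^\circ$ is the trace-free second fundamental form. The left-hand side does not depend on $\varphi$. So the right-hand side equals $|\partial\Sig|=2|\Sig|$. The divergence theorem now gives
\[
 2|\Sig'|=|\partial\Sig'|-\int_{\Sig'}\langle H,x\rangle\dA
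 \le|\partial\Sig'|+\int_{\Sig'}\Bigl(\frac14|H|^2+|x|^2\Bigr)\dA<2|\Sig|+|\Sig'| ,
\]
which is the inequality.

For sharpness, it suffices to treat $n=3$, because the boosts extend to $\B^n$. For any $\alpha=p\pi/q\in(0,\pi/2)$, Proposition~\ref{prop:imm} and Lemma~\ref{lem:min} give $|\Sig_k|\le q\pi$. By \eqref{eq:conv} and Proposition~\ref{prop:large},
\[
 \sup_{k,\,t}\frac{|\varphi_t(\Sig_k)|}{|\Sig_k|}\ge\frac{4\alpha}\pi .
\]
The right-hand side tends to $2$ as $\alpha\to\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Take $\alpha=\pi/3$. If all the fields $R_*W$, $R\in O(2)$, were tangent to $Y$, then so would be their average, contrary to Lemma~\ref{lem:tangent}. By Proposition~\ref{prop:second}, there is thus an $R$ with $Q_Y(R_*W)>0$. Let $R_0=\mathrm{id}$, $R_1$, and $R_2$ be the rotations in $G$ about the $x_3$-axis. By \eqref{eq:conv},
\[
 Q_{R^{-1}\Sig_k}(W)=Q_{\Sig_k}(R_*W)\to\sum_{j=0}^2Q_Y\bigl((R_jR)_*W\bigr).
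\]
All three terms are non-negative, and the first is positive. So $\Sig=R^{-1}\Sig_k$ has the required property for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vrc}]
Suppose that $V_{rc}(\Sig)\le|\Sig|$. Then there are conformal maps $f_j:\Sig\to\B^{n_j}$ as in the definition, with $n_j\ge3$, such that
\begin{equation}\label{eq:minseq}
 \limsup_{j\to\infty}\ \sup_\varphi|\varphi\circ f_j(\Sig)|\le|\Sig| .
\end{equation}
After composing $f_j$ with a conformal transformation, we may assume that $\int_{\partial\Sig}f_j=0$ \cite[\S6]{FS11}. Since $\sigma_1=1$,
\[
 0\le E(f_j)-\int_{\partial\Sig}|f_j|^2=2|f_j(\Sig)|-2|\Sig| ,
\]
and this quantity tends to zero by \eqref{eq:minseq}. By Theorem~\ref{thm:FS}, the first eigenspace is spanned by the coordinates of $X$. The gap above $\sigma_1$ therefore gives linear maps $B_j:\R^3\to\R^{n_j}$ of bounded norm with $\|f_j-B_jX\|_{H^1}\to0$.

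Let $S$ be a subsequential limit of $B_j^{\mathrm T}B_j$. In a conformal coordinate $z$, the conformality of $f_j$ gives $\langle S\,\partial_zX,\partial_zX\rangle=0$, where the pairing is complex bilinear. As $\Sig$ is not planar, the points $[\partial_zX]$ fill an open subset of the conic $\{\langle v,v\rangle=0\}\subset\mathbb{CP}^2$. So $S$ is a multiple of the identity, and $|f_j|=|X|=1$ on $\partial\Sig$ gives $S=I$.

After orthogonal transformations of $\R^{n_j}$, we thus have $\|f_j-X\|_{H^1}\to0$ along a subsequence. For fixed $t$, the factor \eqref{eq:factor} is bounded and Lipschitz on $\B^n$, uniformly in $n$. Hence, $|\varphi_t\circ f_j(\Sig)|\to|\varphi_t(\Sig)|$. By Theorem~\ref{thm:main}(i), this limit exceeds $|\Sig|$ for small $t\ne0$, which contradicts \eqref{eq:minseq}.
\end{proof}

\begin{thebibliography}{KKMS24}

\bibitem[BBL81]{BBL81} R.~Benguria, H.~Brezis, and E.~H.~Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. \textbf{79} (1981), 167--180.

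\bibitem[CSW25]{CSW25} A.~Carlotto, M.~B.~Schulz, and D.~Wiygul, \emph{Infinitely many pairs of free boundary minimal surfaces with the same topology and symmetry group}, arXiv:2205.04861.

\bibitem[CO26]{CO26} H.~Chen and B.~Osting, \emph{A spectral zoo of genus-zero free boundary minimal surfaces with many boundary components}, arXiv:2611.31936.

\bibitem[CFS25]{ChFS25} J.~Choe, A.~Fraser, and R.~Schoen, \emph{Free boundary minimal surfaces in products of balls}, arXiv:2510.17729.

\bibitem[CS09]{CS09} J.~Choe and M.~Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\mathbb S^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem[DR11]{DR11} F.~Da Lio and T.~Rivi\`ere, \emph{Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps}, Adv. Math. \textbf{227} (2011), 1300--1348.

\bibitem[DHS10]{DHS10} U.~Dierkes, S.~Hildebrandt, and F.~Sauvigny, \emph{Minimal surfaces}, 2nd ed., Springer, 2010.

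\bibitem[FS11]{FS11} A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem[FS13]{FS13} A.~Fraser and R.~Schoen, \emph{Minimal surfaces and eigenvalue problems}, Contemp. Math. \textbf{599} (2013), 105--121; arXiv:1304.0851.

\bibitem[FS16]{FS16} A.~Fraser and R.~Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem[GL21]{GL21} A.~Girouard and J.~Lagac\'e, \emph{Large Steklov eigenvalues via homogenisation on manifolds}, Invent. Math. \textbf{226} (2021), 1011--1056.

\bibitem[KZ21]{KZ21} N.~Kapouleas and J.~Zou, \emph{Free boundary minimal surfaces in the Euclidean three-ball close to the boundary}, arXiv:2111.11308.

\bibitem[KKMS24]{KKMS24} M.~Karpukhin, R.~Kusner, P.~McGrath, and D.~Stern, \emph{Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

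\bibitem[KN25]{KN25} M.~Karpukhin and A.~D.~Noutchegueme, preprint on Steklov transmission eigenvalues and free curve minimal surfaces, 2025; described in \cite[\S2]{CO26}.

\bibitem[KM24]{KM24} R.~Kusner and P.~McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, Amer. J. Math. \textbf{146} (2024).

\bibitem[Li20]{Li20} M.~Li, \emph{Free boundary minimal surfaces in the unit ball: recent advances and open questions}, arXiv:1907.05053.

\bibitem[LY82]{LY82} P.~Li and S.-T.~Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[MN14]{MN14} F.~C.~Marques and A.~Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. \textbf{179} (2014), 683--782.

\bibitem[MR86]{MR86} S.~Montiel and A.~Ros, \emph{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986), 153--166.

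\bibitem[Sch06]{Sch06} C.~Scheven, \emph{Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. \textbf{253} (2006), 135--157.

\bibitem[Tra26]{Tra26} H.~Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in the unit ball}, arXiv:2610.02078.

\bibitem[Urb90]{Urb90} F.~Urbano, \emph{Minimal surfaces with low index in the three-dimensional sphere}, Proc. Amer. Math. Soc. \textbf{108} (1990), 989--992.

\bibitem[Vol16]{Vol16} A.~Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. \textbf{24} (2016), 195--221.

\bibitem[Zhu25]{Zhu25} J.~J.~Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps II: Low energy}, arXiv:2512.20857.

\end{thebibliography}

\end{document}
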